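\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Uniform Sobolev estimates outside the Stein--Tomas range]
{Optimal regions for uniform Sobolev estimates outside the Stein--Tomas range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniform $L^p\to L^q$ estimates for
$(-\Delta_g+V-(\la+i\mu)^2)^{-1}$ on compact manifolds, with $V\in L^{n/2}$,
$\frac1p-\frac1q=\frac2n$ and $\frac{2n}{n-1}<q\le\frac{2(n+1)}{n-1}$.
On every flat three-torus we find the optimal power of $\la$ for all these
exponents: the estimates hold for $\mu\ge\la^{-\beta}$ if $\beta<2-6/q$, and no
compact three-manifold allows a larger $\beta$. In dimension $n$ the optimal
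power is $n-1-2n/q$ on an initial interval of exponents and at
$q=\frac{2(n+1)}{n-1}$. We also construct metrics arbitrarily close to the round
one on $S^n$ for which, whenever $q<\frac{2(n+1)}{n-1}$, the estimates fail with
$\mu$ a small constant. This answers a question of Blair, Huang, Sire and Sogge
and shows that the range of exponents in their universal estimates is optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, of
dimension $n\ge3$, and let $V\in L^{n/2}(M)$ be real-valued. The operator
$H_V=-\Delta_g+V$ is defined by its quadratic form on $H^1(M)$, and we write
$R_V(z)=(H_V-z^2)^{-1}$. This paper concerns the uniform Sobolev estimates
\begin{equation}\label{US}
\|R_V(\la+i\mu)f\|_q\le C\|f\|_p,\qquad f\in L^2(M),
\end{equation}
for large $\la$ and $0<\mu\le1$. Kenig, Ruiz and Sogge \cite{KRS} proved them for
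the Laplacian on $\R^n$, with $C$ independent of the spectral parameter, when
\begin{equation}\label{KRS}
\tfrac1p-\tfrac1q=\tfrac2n,\qquad \min(q,p')>\tfrac{2n}{n-1}.
\end{equation}
By duality we may take $q\le p'$. On a compact manifold $\mu$ cannot be
arbitrarily small, and the problem is to find how small it can be.

Let $q_c=\frac{2(n+1)}{n-1}$ be the Stein--Tomas exponent. If $q\ge q_c$, then
\eqref{US} holds on every $M$ for $\mu\ge\delta$, whatever the constant
$\delta>0$. For $V=0$ this is due to Dos Santos Ferreira, Kenig and Salo
\cite{DKS} when $q=p'$ and to Shao and Yao \cite{SY} in general. Blair, Huang,
Sire and Sogge \cite{BHSS} extended it to $V\in L^{n/2}$. On the round sphere the
restriction $q\ge q_c$ is not needed \cite{HS,BHSS}, and the authors of
\cite{BHSS} asked whether the same is true on all manifolds, or on generic ones.

On tori $\mu$ can be a negative power of $\la$. Let us say that \eqref{US}
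\emph{holds with exponent $\beta\ge 0$} if there are $C$ and $\Lambda$ such that
it is valid whenever $\la\ge\Lambda$ and $\la^{-\beta}\le\mu\le1$. For $q=p'$,
positive exponents on the standard torus were found by Shen \cite{Shen}, by
Bourgain, Shao, Sogge and Yao \cite{BSSY} and by Hickman \cite{Hi}. Germain and
Rydin Myerson \cite{GM} obtained related spectral projection bounds in thinner
windows on all flat tori. For $q<p'$, positive exponents on the standard torus
were found in \cite{BHSS}. None of these works reaches the optimal $\beta$.

From now on $(p,q)$ satisfies \eqref{KRS} and
\begin{equation}\label{range}
\tfrac{2n}{n-1}<q\le q_c .
\end{equation}
Thus $q<\frac{2n}{n-2}<p'<\infty$. We set
\begin{equation}\label{b}
b=b(q)=n-1-\tfrac{2n}q\in\bigl(0,\tfrac{n-1}{n+1}\bigr],
\qquad\text{so that}\qquad \tfrac{2n}{p'}=n-3+b .
\end{equation}
Our main result is the following.

\begin{theorem}\label{torus}
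Let $n\ge3$, let $(p,q)$ satisfy \eqref{KRS} and \eqref{range}, and let
$V\in L^{n/2}(M)$.

\emph{(i)} If \eqref{US} holds with exponent $\beta$ on a compact manifold $M$,
then $\beta\le b(q)$.

\emph{(ii)} If $M=\R^n/\Gamma$ is any flat torus, then \eqref{US} holds with every
exponent $\beta<\beta_0(q)$, where
\begin{equation}\label{beta0}
\beta_0(q)=
\begin{cases}
b, & b\le 2/n,\\[3pt]
\dfrac{2(n-1)}{n(n+1)(1-b)+2}, & b\ge 2/n.
\end{cases}
\end{equation}

In particular, $b(q)$ is the supremum of the admissible exponents on every flat
torus if $q\le\frac{2n^2}{(n+1)(n-2)}$ or if $q=q_c$. When $n=3$ this covers the
whole range \eqref{range}.
\end{theorem}

So, for these exponents, flat tori are extremal among all compact manifolds,
whether the lattice is rational or not. For comparison, when $q=q_c$ the bounds
in \cite[Theorem 1.4]{BHSS} require $\beta<\frac3{16}$ for $n=3$ and
$\beta<\frac15$ for $n\ge4$. The optimal value is $\frac{n-1}{n+1}$.

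Theorem~\ref{torus} cannot be obtained by passing through $L^2$. When
$\mu=\la^{-b}$, the optimal $L^p\to L^2$ bound for the spectral window of width
$\mu$ leaves no room for any further loss. On the other hand, by the Knapp example
of \cite{GM}, the $L^2\to L^q$ norm of this window can be a positive power of
$\la$. We use instead the decoupling theorem of Bourgain and Demeter \cite{BD}
twice, directly in $L^q$ and by duality in $L^p$. For the part of the resolvent
which comes from times of size $T$, we decouple into caps of aperture
$T^{-n/(n-1)}$. At this aperture the waves from a typical cap travel in a tube of
unit volume which does not overlap itself on the torus, so that Euclidean
estimates apply. The exceptional caps are controlled by counting rational
subspaces. The combination of decoupling with a count of exceptional caps is due
to Germain and Rydin Myerson \cite{GM}, who used it for $L^2\to L^q$ bounds and
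counted lattice points on the frequency side.

Our second result shows that for $q<q_c$ the geometry can also work against
\eqref{US}.

\begin{theorem}\label{sphere}
Let $n\ge3$. There are smooth metrics $g_a$, $a>0$, on $S^n$, which converge in
$C^\infty$ to the round metric as $a\to0$ and have the following property. If
$(p,q)$ satisfies \eqref{KRS}, $q<q_c$, $V\in L^{n/2}(S^n)$ and
\begin{equation}\label{delta}
0<\delta<\frac{(n+1)a}{\pi}\Bigl(\frac1q-\frac1{q_c}\Bigr),
\end{equation}
then $\limsup_{\la\to\infty}\|R_V(\la+i\delta)\|_{L^p\to L^q}=\infty$ on
$(S^n,g_a)$.
\end{theorem}

Hence the estimates of \cite{HS,BHSS} for the sphere are not universal, and the
condition $\min(q,p')\ge q_c$ in \cite[Theorem 1.1]{BHSS} cannot be weakened. The
metrics are twisted spheres of the kind discussed in \cite[Appendix C]{Besse}.
The proof uses the first return operator at a self-focal point, which was
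introduced by Safarov \cite{Saf} and used by Sogge, Toth and Zelditch \cite{STZ}
to study sup-norms.

Several questions are not settled here. For $n\ge4$ and
$\frac2n<b<\frac{n-1}{n+1}$ there is a gap between the two parts of
Theorem~\ref{torus}. We do not decide the endpoint $\beta=b$, nor the generic
half of the question in \cite{BHSS}. We also do not find the optimal exponent for
$q>q_c$. In the case $q=p'$ that problem contains Bourgain's discrete restriction
conjecture for the sphere.

Throughout, $P=\sqrt{-\Delta_g}$, $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and
$\|\cdot\|_{r\to s}$ is the $L^r\to L^s$ operator norm. A quantity is
\emph{negligible} if it is $O(\la^{-\ell})$ for every $\ell$. The value of the
arbitrarily small number $\e>0$ may change from line to line. We shall often use
the formula
\begin{equation}\label{wave}
R_0(z)=\frac iz\int_0^\infty e^{izt}\cos tP\,dt,\qquad \operatorname{Im}z>0 .
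\end{equation}

\section{Abstract bounds on compact manifolds}

We first show that the potential plays no role. As in \cite{BHSS}, we split it
into a bounded part and a part with small $L^{n/2}$ norm.

\begin{lemma}\label{pot}
Let $V_1,V_2\in L^{n/2}(M)$ and $C>0$. There is $K$ such that, if $\la\mu\ge K$
and $\|R_{V_1}(\la+i\mu)\|_{p\to q}\le C$, then
$\|R_{V_2}(\la+i\mu)\|_{p\to q}\le2C$.
\end{lemma}

\begin{proof}
Write $R_j=R_{V_j}(\la+i\mu)$. These operators map $H^{-1}$ to $H^1$, and hence
$L^{2n/(n+2)}$ to $L^{2n/(n-2)}$. By density, the assumed bound for $R_1$ is valid
for all $f\in L^{2n/(n+2)}$. Since $V_1$ is real, $R_1$ is its own transpose, so
$\|R_1\|_{q'\to p'}\le C$. Interpolation gives
$\|R_1\|_{2n/(n+2)\to2n/(n-2)}\le C$. Also $\|R_1\|_{2\to2}\le(2\la\mu)^{-1}$.
Since $2<q<\frac{2n}{n-2}$, a second interpolation gives
$\|R_1\|_{q'\to q}\lesssim(\la\mu)^{-c}$ for some $c>0$.

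Write $V_1-V_2=W_1+W_2$ with $C\|W_1\|_{n/2}\le\frac14$ and $W_2\in L^\infty$.
Let $f\in L^2$ and $u=R_2f$. Then $u\in L^{2n/(n-2)}\subset L^q$ and
$u=R_1(f+W_1u+W_2u)$. By H\"older's inequality,
\[
\|u\|_q\le C\|f\|_p+\tfrac14\|u\|_q+O((\la\mu)^{-c})\|W_2\|_\infty\|u\|_q .
\]
For large $\la\mu$ the last two terms can be absorbed in the left side.
\end{proof}

The obstruction in Theorem~\ref{torus} comes from the density of eigenvalues, as
in \cite{BSSY}.

\begin{proof}[Proof of Theorem~\ref{torus}(i)]
Since $b<1$, we may assume that $\beta<1$, and then by Lemma~\ref{pot} that
$V=0$. Let $\la_0$ be large and $\mu=\la_0^{-\beta}$. By Weyl's law there is
$\la\in[\la_0,2\la_0]$ such that $P$ has $J\gtrsim\la^{n-1}\mu$ eigenvalues in
$[\la,\la+\mu]$. The kernel of the corresponding projection has trace $J$. So its
range contains a function $u$ with $\|u\|_2=1$ and $\|u\|_\infty\gtrsim J^{1/2}$.
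Bernstein's inequality and the dual of \eqref{US} give
\[
\la^{-n/p'}(\la^{n-1}\mu)^{1/2}\lesssim\|u\|_{p'}
\lesssim\|(P^2-(\la+i\mu)^2)u\|_{q'}\lesssim\la\mu ,
\]
because $q'<2$. By \eqref{b} this says that $\mu\gtrsim\la^{-b}$.
\end{proof}

\section{Optimal bounds for tori}

In this section $M=\R^n/\Gamma$. We use Lebesgue measure on all tori and identify
functions on them with periodic functions on $\R^n$. Put
\begin{equation}\label{alpha}
\alpha=\frac{n-1}2-\frac{n+1}{p'}=\frac{n+3-(n+1)b}{2n}.
\end{equation}
Since $b\le\frac{n-1}{n+1}$, we have $\alpha\ge2/n$. The main estimate is the
following.

\begin{proposition}\label{main}
Let $\chi=\hat a$, where $a$ lies in a bounded set of smooth functions supported
in $[\frac12,2]$. Fix $\beta'<\frac{n-1}{n+1}$. For $1\le T\le\la^{\beta'}$, large
$\la$ and every $\e>0$,
\begin{equation}\label{dyadic}
\Bigl\|\frac T\la\,\chi\bigl(T(P-\la)\bigr)\Bigr\|_{p\to q}\lesssim\la^\e
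\begin{cases}
T^{1/2}\la^{-b/2}, & b\le2/n,\\[2pt]
T^{\frac{n\alpha}{n-1}}(\la T)^{-1/n}, & b\ge2/n .
\end{cases}
\end{equation}
\end{proposition}

By \eqref{beta0} and \eqref{alpha}, in both cases the right side has the form
$\la^\e(T\la^{-\beta_0})^c$ with $c>0$.

\subsection*{Transference}

\begin{lemma}\label{transfer}
Let $B\subset\R^n$ be a symmetric convex body and $\Gamma'$ a lattice. Suppose
that $K$ is a distribution supported in $B$ and that convolution with $K$ has norm
at most $A$ from $L^p(\R^n)$ to $L^q(\R^n)$. Then its norm from
$L^p(\R^n/\Gamma')$ to $L^q(\R^n/\Gamma')$ is
$\lesssim A\,\#(\Gamma'\cap4B)^{2/n}$, with a constant depending only on $n$.
\end{lemma}

\begin{proof}
Let $N=\#(\Gamma'\cap4B)$, let $f$ be periodic, and let $\|\cdot\|_r$ denote norms
on the torus. On $y+B$ we have $K*f=K*(f\mathbf 1_{y+2B})$. A coset of $\Gamma'$
meets $y+2B$ in at most $N$ points, so $\int_{y+2B}|f|^p\le N\|f\|_p^p$. Hence
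\[
\int_{y+B}|K*f|^q\le A^q\bigl(N\|f\|_p^p\bigr)^{\frac qp-1}\int_{y+2B}|f|^p .
\]
Integrating in $y$ over a fundamental domain gives
$|B|\,\|K*f\|_q^q\le2^n|B|A^qN^{\frac qp-1}\|f\|_p^q$. Finally,
$\frac1p-\frac1q=\frac2n$.
\end{proof}

\subsection*{Decoupling on both sides}

Fix an even $\eta_0\in C_0^\infty((-2,2))$ which equals one on $[-1,1]$. For
$0<\phi\le\frac1{100}$ let $\{\omega_\tau\}$ be a maximal $\phi$-separated subset
of $S^{n-1}$. Let $\{\kappa_\tau\}$ be a standard smooth partition of unity on
$S^{n-1}$, with $\kappa_\tau$ supported within $2\phi$ of $\omega_\tau$, and set
\[
\psi_\tau(\xi)=\kappa_\tau(\xi/|\xi|)\,\eta_0\bigl(\phi^{-2}(|\xi|-1)\bigr).
\]
This is a bump function adapted to a $\phi\times\dots\times\phi\times\phi^2$ box.
Let $\tilde\psi_\tau$ be a similar function which equals one on the support of
$\psi_\tau$. The inverse Fourier transforms of $\psi_\tau$ and $\tilde\psi_\tau$
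are uniformly bounded in $L^1(\R^n)$.

The theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD} says that if
$\hat F_\tau$ is supported in $\operatorname{supp}\tilde\psi_\tau$, then
\begin{equation}\label{dec}
\Bigl\|\sum_\tau F_\tau\Bigr\|_s\lesssim_\e\phi^{-\e}
\Bigl(\sum_\tau\|F_\tau\|_s^2\Bigr)^{1/2},\qquad 2\le s\le q_c .
\end{equation}
It holds on every flat torus with a constant independent of the lattice. To see
this, multiply periodic functions by $w(x/r)$, where $\hat w\in C_0^\infty$, and
let $r\to\infty$.

\begin{lemma}\label{twosided}
Let $\mathcal C$ be a set of $J$ indices $\tau$, and let $m_\tau$ be multipliers
supported in $\operatorname{supp}\psi_\tau$. On any flat torus,
\[
\Bigl\|\sum_{\tau\in\mathcal C}m_\tau(D)\Bigr\|_{p\to q}\lesssim_\e
\phi^{-\e}J^{\frac\alpha{n-1}}\max_{\tau\in\mathcal C}\|m_\tau(D)\|_{p\to q}.
\]
\end{lemma}

\begin{proof}
Consider the map $(h_\tau)\mapsto\sum_{\tau\in\mathcal C}\tilde\psi_\tau(D)h_\tau$
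from $\ell^2(L^s)$ to $L^s$. Its norm is $O(\phi^{-\e})$ for $s=q_c$ by
\eqref{dec}, and $O(J^{1/2})$ for $s=\infty$. Since
$\frac12(1-q_c/p')=\frac\alpha{n-1}$, its norm for $s=p'$ is
$O(\phi^{-\e}J^{\alpha/(n-1)})$. By duality,
\[
\Bigl(\sum_{\tau\in\mathcal C}\|\tilde\psi_\tau(D)f\|_p^2\Bigr)^{1/2}
\lesssim\phi^{-\e}J^{\frac\alpha{n-1}}\|f\|_p .
\]
Now apply \eqref{dec} with $s=q$ to
$F_\tau=m_\tau(D)f=m_\tau(D)\tilde\psi_\tau(D)f$.
\end{proof}

\subsection*{Euclidean bounds for a single cap}

Let $\chi$ be as in Proposition~\ref{main}. For $L\ge\phi^{-2}$ set
\begin{equation}\label{m}
m(\xi)=L\,\chi\bigl(L(|\xi|-1)\bigr),\qquad m_\tau=m\psi_\tau .
\end{equation}
The interpolation in the next lemma is the usual one for Bochner--Riesz operators
of negative index; see for instance \cite{Gut}.

\begin{lemma}\label{cap}
On $\R^n$ we have $\|m_\tau(D)\|_{p\to q}\lesssim A$, where
\begin{equation}\label{A}
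A=\phi^{\frac2n-b}L^{-b/2}\ \text{ if } b\le2/n,\qquad
A=L^{-1/n}\ \text{ if } b\ge2/n .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $m(D)$ is
\[
(2\pi)^{-n}\int_{S^{n-1}}\int_0^\infty
L\chi(L(r-1))\,e^{irx\cdot\omega}\,r^{n-1}\,dr\,d\omega .
\]
For $|x|\ge L/4$ it is $O(L^{-(n-1)/2})$, by the decay of the Fourier transform of
surface measure. For $|x|\le L/4$ we may extend the $r$-integral to $\R$, with an
error $O(L^{-n})$. The extended integral is a combination of derivatives of $a$ at
the point $x\cdot\omega/L$, so it vanishes. Convolving with the kernel of
$\psi_\tau(D)$, we obtain the first of the three bounds
\[
\|m_\tau(D)\|_{1\to\infty}\lesssim L^{-\frac{n-1}2},\qquad
\|m_\tau(D)\|_{q_c'\to2}\lesssim L^{1/2},\qquad
\|m_\tau(D)\|_{q_c'\to q_c}\lesssim1 .
\]
The other two follow from the Stein--Tomas theorem \cite{To} on the spheres
$|\xi|=r\approx1$, since the radial profile of $m$ has $L^2$ norm $O(L^{1/2})$ and
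$L^1$ norm $O(1)$.

Define $p_1$ by $p_1'=\frac{n+1}{n-1}q$. As $2\le q\le q_c$, interpolation among
these three bounds yields
\begin{equation}\label{triangle}
\|m_\tau(D)\|_{s\to q}\lesssim L^{1-\frac{n+1}2(\frac1s-\frac1q)},
\qquad p_1\le s\le q_c' .
\end{equation}
We have $p<q_c'$, and \eqref{b} gives
\[
(n+1)\Bigl(\frac1p-\frac1{p_1}\Bigr)=\frac2n-b .
\]
If $b\ge2/n$, we can take $s=p$ in \eqref{triangle}, which gives $L^{-1/n}$. If
$b\le2/n$, we take $s=p_1$, which gives $L^{-b/2}$, and combine this with
Bernstein's inequality
$\|\tilde\psi_\tau(D)\|_{p\to p_1}\lesssim\phi^{(n+1)(1/p-1/p_1)}$.
\end{proof}

\subsection*{Proof of Proposition~\ref{main}}

Choose
\[
L=\la T,\qquad \phi=\tfrac1{100}\,T^{-\frac n{n-1}} .
\]
Since $T\le\la^{\beta'}$ and $\beta'<\frac{n-1}{n+1}$, we have
$\phi^2L\ge\la^{c}$ for some $c>0$. We dilate the torus by $\la$. Because
$\frac1p-\frac1q=\frac2n$, the left side of \eqref{dyadic} equals the $L^p\to L^q$
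norm of $m(D)$ on $\R^n/\la\Gamma$, with $m$ as in \eqref{m}. The multiplier
$m-\sum_\tau m_\tau$ is supported where $||\xi|-1|\ge\phi^2$. It is therefore
$O(\la^{-\ell}(1+|\xi|)^{-n-1})$ for every $\ell$, and its contribution is
negligible.

For $\omega\in S^{n-1}$ consider the tube
\begin{equation}\label{tube}
B_\omega=\{x:\ |x\cdot\omega|\le T,\ |x-(x\cdot\omega)\omega|\le\rho\},
\qquad \rho=\phi T .
\end{equation}
It has volume $\approx\rho^{n-1}T\approx1$. Let
$N_\tau=\#(\Gamma\cap B_{\omega_\tau})$. We claim that on $\R^n/\la\Gamma$,
\begin{equation}\label{onecap}
\|m_\tau(D)\|_{p\to q}\lesssim\la^\e N_\tau^{2/n}A .
\end{equation}
To see this, take coordinates in which $\omega_\tau=e_n$. On the support of
$\psi_\tau$ the derivatives of $|\xi|$ are bounded, and
$\nabla_{\xi'}|\xi|=O(\phi)$. Since $\phi^2L\ge1$, it follows that
$|\partial_{\xi'}^\gamma\partial_{\xi_n}^km_\tau|\lesssim L(\phi L)^{|\gamma|}L^k$.
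So the Euclidean kernel of $m_\tau(D)$ is
\[
O\bigl(L\,(1+|x'|/(\phi L)+|x_n|/L)^{-\ell}\bigr)\quad\text{for every }\ell .
\]
The part of this kernel outside $\la^{1+\e}B_{\omega_\tau}$ thus defines a
negligible operator, both on $\R^n$ and on the torus. We apply Lemmas
\ref{transfer} and \ref{cap} to the remaining part. For a symmetric convex body
$B$ and $t\ge1$ we have
\begin{equation}\label{dilate}
\#(\Gamma\cap tB)\lesssim t^n\,\#(\Gamma\cap B),
\end{equation}
because $tB$ is covered by $O(t^n)$ translates of $\frac12B$. This proves
\eqref{onecap}.

For dyadic $N\ge1$ let $\mathcal C_N=\{\tau:N\le N_\tau<2N\}$. In the appendix we
prove that
\begin{equation}\label{count}
\#\mathcal C_N\lesssim T^nN^{-n}.
\end{equation}
In particular, only $O(\log\la)$ of these sets are nonempty. By
Lemma~\ref{twosided}, \eqref{onecap} and \eqref{count},
\[
\Bigl\|\sum_{\tau\in\mathcal C_N}m_\tau(D)\Bigr\|_{p\to q}
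\lesssim\la^\e\,(T^nN^{-n})^{\frac\alpha{n-1}}N^{2/n}A
\lesssim\la^\e\,T^{\frac{n\alpha}{n-1}}A ,
\]
where the last step uses $\alpha\ge2/n$. We now sum over $N$. If $b\ge2/n$, the
result is \eqref{dyadic}. If $b\le2/n$, we note that
$\alpha+b-\frac2n=\frac{(n-1)(1+b)}{2n}$, so that
\[
T^{\frac{n\alpha}{n-1}}A\approx T^{\frac n{n-1}(\alpha+b-\frac2n)}(\la T)^{-b/2}
=T^{1/2}\la^{-b/2}.
\]
This is again \eqref{dyadic}. \qed

\subsection*{Proof of Theorem~\ref{torus}(ii)}

Note that $\beta_0\le\frac{n-1}{n+1}<1$. By Lemma~\ref{pot} we may take $V=0$. Fix
$\beta<\beta'<\beta_0$, and let $z=\la+i\mu$ with $\la^{-\beta}\le\mu\le1$. Put
$\eta(t)=\eta_0(t)-\eta_0(2t)$ for $t>0$, and $\eta(t)=0$ otherwise. By
\eqref{wave}, $R_0(z)=S_0+\sum_{T=2,4,8,\dots}S_T$, where
\[
S_0=\frac iz\int_0^\infty\eta_0(t)e^{izt}\cos tP\,dt,\qquad
S_T=\frac iz\int_0^\infty\eta(t/T)e^{izt}\cos tP\,dt .
\]

By Fourier inversion,
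\[
S_0=\frac1{2\pi}\int\hat\eta_0(s)\,\frac{z+s}z\,R_0(z+s)\,ds .
\]
So the Euclidean counterpart of $S_0$ is uniformly bounded from $L^p$ to $L^q$, by
the theorem of \cite{KRS}. Its kernel is supported in $|x|\le2$ by finite speed of
propagation. Lemma~\ref{transfer} then gives $\|S_0\|_{p\to q}\lesssim1$ on the
torus.

Next,
\[
S_T=\frac{iT}{2z}\Bigl(\chi\bigl(T(P-\la)\bigr)+\chi\bigl(-T(P+\la)\bigr)\Bigr),
\qquad \chi=\hat a,\quad a(t)=\eta(t)e^{-\mu Tt}.
\]
Every Schwartz seminorm of $\chi$ is $O((1+\mu T)^{-\ell})$ for every $\ell$.
Summing the multiplier over the dual lattice bounds the $L^1\to L^\infty$ norm. In
this way we see that the terms $\chi(-T(P+\la))$ have a negligible sum, and that
$\|S_T\|_{1\to\infty}\lesssim T\la^n(\mu T)^{-\ell}$. If $T>\la^{\beta'}$, then
$\mu T\ge T^{1-\beta/\beta'}$, so these values of $T$ also make a negligible
contribution. By Proposition~\ref{main}, the remaining terms contribute at most a
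constant times
\[
\sum_{T\le\la^{\beta'}}\la^\e(T\la^{-\beta_0})^c
\lesssim\la^{\e-c(\beta_0-\beta')} .
\]
This is $O(1)$ if $\e$ is small enough. \qed

\section{Failure of the estimates near the round sphere}

In this section we prove Theorem~\ref{sphere}. By Lemma~\ref{pot} it suffices to
treat $V=0$.

\subsection*{The metrics}

Let $\vartheta$ be the distance from a fixed point $e\in S^{n-1}$. Let $\Phi_u$,
$u\in\R$, be the conformal flow on $S^{n-1}$ which moves points along the
meridians through $e$ and multiplies $\tan(\vartheta/2)$ by $e^{-u}$. It satisfies
$-\Phi_{-u}(-\omega)=\Phi_u(\omega)$. Fix a smooth function $h$ on $[0,\pi]$ which
equals $0$ near $0$ and $1$ near $\pi$. With $g_0$ the round metric of $S^{n-1}$,
set
\[
g_a=ds^2+\sin^2s\ \Phi_{ah(s)}^*g_0,\qquad (s,\omega)\in(0,\pi)\times S^{n-1}.
\]
In the coordinates $(s,\Phi_{ah(s)}\omega)$ this is the round metric near $s=0$
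and $s=\pi$, and it tends to the round metric in $C^\infty$ as $a\to0$. So $g_a$
is a smooth metric on $S^n$. Let $x_0$ be the pole $s=0$.

The curves $\omega=\text{const}$ are unit speed geodesics. The geodesic leaving
$x_0$ in the direction $\omega$ reaches the opposite pole at time $\pi$. It comes
back along the curve labelled by $\omega_1$, where $\Phi_a\omega_1=-\Phi_a\omega$.
At time $2\pi$ it therefore passes through $x_0$ in the direction
$-\omega_1=\Phi_{2a}\omega$. Thus the homogeneous geodesic flow at time $2\pi j$
maps $T^*_{x_0}S^n\setminus0$ to itself by
\begin{equation}\label{return}
r\omega\mapsto r\,\Phi_{2aj}(\omega).
\end{equation}

\subsection*{Isolating the $j$-th return}

Suppose that $\|R_0(\la+i\delta)\|_{p\to q}$ is bounded for large $\la$. By
complex conjugation, and by elliptic regularity for bounded $\la$, it is then
bounded for all $\la\in\R$. By \eqref{wave}, the operators
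$G(\la)=\int_0^\infty e^{i\la t-\delta t}\cos tP\,dt$ satisfy
$\|G(\la)\|_{p\to q}\lesssim1+|\la|$.

Fix $\varphi\in C_0^\infty(\R)$ with $\varphi(0)=1$, supported in a small interval
around $0$. For $j\ge1$,
\[
\int\varphi(t-2\pi j)\,e^{i\la t-\delta t}\cos tP\,dt
=\frac1{2\pi}\int\hat\varphi(s)\,e^{-2\pi ijs}\,G(\la+s)\,ds .
\]
For $\la\ge1$ the right side has norm $O(\la)$, uniformly in $j$. Let $\psi$ be the
Fourier transform of $\varphi(t)e^{-\delta t}$. Up to a negligible error, the left
side is $\frac12e^{2\pi j(i\la-\delta)}\psi(P-\la)e^{-2\pi ijP}$.

We apply this operator to $f_\la=\varrho(P/\la)\delta_{x_0}$, where
$\varrho\in C_0^\infty((0,\infty))$ equals one near $1$. The standard kernel bounds
for $\varrho(P/\la)$ give $\|f_\la\|_p\lesssim\la^{n/p'}$. Removing
$\varrho(P/\la)$ from the output costs a negligible error. Hence, with
$v_j=e^{-2\pi ijP}\delta_{x_0}$,
\begin{equation}\label{upper}
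\limsup_{\la\to\infty}\la^{-1-n/p'}\|\psi(P-\la)v_j\|_q\le C e^{2\pi j\delta},
\end{equation}
where $C$ does not depend on $j$.

\subsection*{The lower bound}

Fix $j$. The operator $e^{-2\pi ijP}$ is a Fourier integral operator of order zero
associated with the geodesic flow. The subprincipal symbol of $P$ on
half-densities vanishes. So the principal symbol of $e^{-itP}\delta_{x_0}$ is
obtained by transporting the half-density $|d\xi|^{1/2}$ along the flow, up to a
Maslov factor (see \cite{DH}, and \cite{Saf,STZ} for this setting). By
\eqref{return}, $v_j$ is a classical conormal distribution at $x_0$, of the same
order as $\delta_{x_0}$. Its principal symbol is $c_jA_j(\xi/|\xi|)$, where
\[
|c_j|=1,\qquad A_j=|\det d\Phi_{-2aj}|^{1/2}.
\]

For small $t$, in normal coordinates at $x_0$, we therefore have
\[
e^{-itP}v_j(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi-t|\xi|)}\,\sigma_j(t,x,\xi)\,d\xi
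\]
modulo a smooth function. Here $\sigma_j$ is a classical symbol of order zero
whose principal part at $t=0$, $x=0$ is $c_jA_j$. We multiply by
$\varphi(t)e^{i\la t-\delta t}$, integrate in $t$, replace $x$ by $x/\la$ and put
$\xi=\la r\omega$. Stationary phase in $(t,r)$, at the critical point $(0,1)$,
shows that
\[
\la^{1-n}\bigl(\psi(P-\la)v_j\bigr)(x/\la)\longrightarrow(2\pi)^{1-n}c_jE_j(x),
\qquad E_j(x)=\int_{S^{n-1}}e^{ix\cdot\omega}A_j(\omega)\,d\omega ,
\]
locally uniformly in $x$. Since $n-1-\frac nq=1+\frac n{p'}$, Fatou's lemma and
\eqref{upper} give
\begin{equation}\label{Ej}
\|E_j\|_{L^q(\R^n)}\lesssim e^{2\pi j\delta},\qquad j=1,2,\dots,
\end{equation}
with a constant independent of $j$.

Let $\theta=e^{-2aj}$. We have $A_j>0$ everywhere, and
$A_j\approx\theta^{-(n-1)/2}$ on the cap $|\omega-e|\le\theta$. Choose a Schwartz
function $k$ with $\hat k\ge0$, where $\hat k$ is a bump function adapted to a
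$\theta\times\dots\times\theta\times\theta^2$ box and equals one on this cap. Then
$\|k\|_{q'}\lesssim\theta^{(n+1)/q}$, and so
\[
\theta^{\frac{n-1}2}\lesssim\int_{S^{n-1}}A_j\,\hat k\,d\omega
\le\|E_j\|_q\|k\|_{q'}\lesssim\theta^{\frac{n+1}q}\|E_j\|_q .
\]
Thus $\|E_j\|_q\gtrsim\exp\bigl(2aj(n+1)(\frac1q-\frac1{q_c})\bigr)$. If
\eqref{delta} holds, this contradicts \eqref{Ej} for large $j$. \qed

\section{Appendix: Lattice points in tubes}

It remains to prove \eqref{count}. For a $k$-dimensional subspace $E$ spanned by
vectors of $\Gamma$, let $\det E$ be the covolume of $\Gamma\cap E$ in $E$. We use
two classical facts.

The first is a theorem of Schmidt \cite{Sch}: for $1\le k\le n-1$, the number of
such subspaces with $\det E\le H$ is $O(H^n)$. It is stated for $\mathbb Z^n$, and
the general case follows by a linear change of variables. The second is a
consequence of Blichfeldt's inequality: if $B\subset E$ is a symmetric convex body
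containing $k$ independent vectors of $\Gamma$, then
$\#(\Gamma\cap B)\lesssim\operatorname{vol}_k(B)/\det E$.

\begin{lemma}\label{tubes}
Let $B_\omega$ be as in \eqref{tube}, where $\rho\le T$ and $\rho^{n-1}T\le1$.
Then for $N\ge1$,
\[
\bigl|\{\omega\in S^{n-1}:\#(\Gamma\cap B_\omega)\ge N\}\bigr|\lesssim N^{-n}.
\]
\end{lemma}

\begin{proof}
We may assume that $N$ exceeds a large constant. Suppose that
$\#(\Gamma\cap B_\omega)\ge N$. Let $E$ be the span of $\Gamma\cap B_\omega$, and
let $k=\dim E\ge1$. Since $B_\omega$ has bounded volume, the second fact above
shows that $k\le n-1$.

Let $d=\operatorname{dist}(\omega,E)$, and let $v\in E$ be a unit vector closest to
$\omega$. Write $x\in E\cap B_\omega$ as $x=sv+y$ with $y\in E\cap v^\perp$. Then
$y\perp\omega$. The component of $x$ perpendicular to $\omega$ thus has squared
length $s^2d^2+|y|^2$, and this is at most $\rho^2$. Also $|s|\le2T$. Therefore
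\[
N\det E\lesssim\operatorname{vol}_k(E\cap B_\omega)
\lesssim\rho^{k-1}\min(T,\rho/d).
\]
In other words,
\[
\det E\lesssim H_k:=\frac{\rho^{k-1}T}N,\qquad
\operatorname{dist}(\omega,E)\lesssim\frac{\rho^k}{N\det E}.
\]
For a given $E$, the second condition confines $\omega$ to a set of measure
$O\bigl((\rho^k/(N\det E))^{n-k}\bigr)$. We sum over $E$ using Schmidt's bound on
dyadic ranges $\det E\approx H$. The total for each $k$ is at most a constant times
\[
\sum_{H\lesssim H_k}H^n\Bigl(\frac{\rho^k}{NH}\Bigr)^{n-k}
\lesssim H_k^k\Bigl(\frac{\rho^k}N\Bigr)^{n-k}
=N^{-n}(\rho^{n-1}T)^k\le N^{-n}.\qedhere
\]
\end{proof}

If $|\omega-\omega_\tau|\le\phi=\rho/T$, then $B_{\omega_\tau}\subset CB_\omega$.
By \eqref{dilate} this gives $\#(\Gamma\cap B_\omega)\gtrsim N_\tau$. The
$\phi$-caps around the points $\omega_\tau$ have bounded overlap and measure
$\approx\phi^{n-1}\approx T^{-n}$. So Lemma~\ref{tubes} implies \eqref{count}.

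\end{document}
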